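\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hd}{\mathcal H^d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\LL}{\mathfrak L}
\newcommand{\K}{\mathsf K}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{int}

\title{Jones' Lipschitz decomposition in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

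\begin{document}

\begin{abstract}
Jones proved that a simply connected plane domain can be cut into uniformly Lipschitz domains whose total boundary length is controlled by the length of its own boundary. We extend this theorem to $\R^n$. It holds for every bounded domain in which spheres of dimensions $1,\dots,n-1$ can be filled by balls of comparable diameter, and in particular for bounded quasiconformal images of a ball. For an arbitrary bounded open set, we show that the least total area of such a partition is comparable to the least area of a set which separates space, at the appropriate scale, near each of its points. This answers a question of Krandel. It also gives disjoint decompositions for uniformly rectifiable and Reifenberg flat boundaries, for which only overlapping ones were known.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded open set $D\subset\R^n$ is an \textbf{$M$-Lipschitz domain} if it is star-shaped with respect to every point of a ball of radius $\diam(D)/M$. Up to changing $M$, this says that $\partial D$ is the radial graph of a Lipschitz function over a sphere. Much of harmonic analysis works on these domains with constants depending only on $M$. It is therefore useful to know when a rough domain can be assembled from them without adding much boundary.

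In the plane the answer is part of the paper in which Jones proved the \textbf{Analyst's Travelling Salesman Theorem} \cite{J}. There is a universal $M$ such that every bounded simply connected domain $\Omega\subset\R^2$ can be partitioned into $M$-Lipschitz domains $D_j$ with
\begin{equation}\label{e:jones}
\sum_j\mathcal H^1(\partial D_j)\lesssim \mathcal H^1(\partial\Omega).
\end{equation}
Jones used this to bound the $\beta$ numbers of a rectifiable curve. The only hypothesis is topological, and the proof rests on the Riemann map.

The travelling salesman theorem now has higher dimensional versions, due to Azzam and Schul \cite{AS} and to Villa \cite{V}. Less is known about \eqref{e:jones}. Krandel \cite{K} asked \textbf{which domains in $\R^n$, $n\ge3$, admit such a decomposition}. He obtained one when the boundary is Reifenberg flat and the sums of its squared flatness coefficients are uniformly bounded. For general Reifenberg flat boundaries, and for uniformly rectifiable ones, he obtained Lipschitz domains which \textbf{may overlap}. All these hypotheses force the boundary to be close to a hyperplane at most scales and locations. To our knowledge, no theorem under a topological hypothesis was available.

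We prove one. Call $\Omega$ \textbf{linearly aspherical} if every continuous map $S^k\to\Omega$, $1\le k\le n-1$, extends to the ball with an image of comparable diameter. Simply connected plane domains have this property. So do convex domains and quasiconformal images of a ball, in all dimensions. Precise versions of the next two statements are in Section \ref{s:statements}.

\begin{theorem}\label{t:informal1}
Every bounded linearly aspherical open set $\Omega\subset\R^n$ can be partitioned into $M(n)$-Lipschitz domains $D_j$ with
\[
\sum_j\mathcal H^{n-1}(\partial D_j)\lesssim\mathcal H^{n-1}(\partial\Omega).
\]
\end{theorem}

This follows from a result about all bounded open sets. We say that a set $E$ \textbf{encloses} $\Omega$ if near each $x\in\Omega$ there is a cube, of size comparable to $\dist(x,\partial\Omega)$, which $E$ separates into two parts of comparable volume.

\begin{theorem}\label{t:informal2}
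For every bounded open set $\Omega\subset\R^n$, the least total boundary area of a partition of $\Omega$ into $M(n)$-Lipschitz domains is comparable to the least area of a set enclosing $\Omega$.
\end{theorem}

\subsection{Relevance and further consequences}
Theorem \ref{t:informal1} contains \eqref{e:jones}, with a proof that uses no complex analysis. It assumes no flatness and no Ahlfors regularity, and it allows slits and thin outward spikes. Theorem \ref{t:informal2} has two more consequences, stated in Section \ref{s:applications}.
\begin{itemize}
\item Any \emph{cover} by Lipschitz subdomains can be replaced by a \emph{partition} of comparable total area, whose Lipschitz constant depends only on $n$.
\item Domains with uniformly rectifiable or Reifenberg flat boundary have Lipschitz partitions of controlled area. For a lower content regular boundary, the area is bounded by the travelling salesman sum of \cite{AS}.
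\end{itemize}

\subsection{Sketch of the proof}
The starting point is the idea behind \cite{V}. A topological condition makes a set overlap with a good surface at each scale, provided that an upper bound on the area is available. That bound need not be assumed, because a Frostman-type stopping time supplies it at a summable cost.

We apply this to an enclosure $E$. After the stopping time, each separating piece of $E$ determines a Lipschitz graph which lies between two points of the enlarged set on many parallel lines. We keep a separated subfamily of these graphs and bound their total area by counting points on lines. Each Whitney cube of $\Omega$ is then coloured by a nearby graph, and the cubes where the colour changes have summable area.

Finally we fill each colour class with disjoint sawtooth domains. All their faces lie on hyperplanes with integer normals from a finite list. What is left over therefore splits into convex cells of finitely many shapes, and this gives a true partition.

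\subsection{Structure of the paper}
Section \ref{s:prel} fixes notation. Sections \ref{s:statements} and \ref{s:applications} contain the statements. In Section \ref{s:top} we show that linear asphericity produces an enclosure, and Section \ref{s:lit} discusses related work. The main theorem is proved in Sections \ref{s:stop}--\ref{s:end}. Section \ref{s:flat} treats flat boundaries.

\section{Preliminaries}\label{s:prel}

Throughout, $n\ge2$, $d=n-1$, and $\Omega\subset\R^n$ is a nonempty bounded open set. We put $\delta(x)=\dist(x,\partial\Omega)$ and write $|\cdot|$ for Lebesgue measure. Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $AQ$ is the concentric cube of side $A\ell(Q)$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Subscripts, or a sentence at the start of an argument, say what $C$ depends on.

\subsection{Lipschitz domains}
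Let $D$ be $M$-Lipschitz, with ball $B$. For $y\in\overline D$, the interior of the convex hull of $\{y\}\cup B$ lies in $D$. If $y\in\partial D$, the opposite cone at $y$ misses $D$. Together with the radial parametrisation and the relative isoperimetric inequality, this gives the following for $0<r\le\diam D$.
\begin{itemize}
\item[(L1)] $\hd(\partial D)\approx_{n,M}(\diam D)^d$.
\item[(L2)] If $y\in\overline D$, then $D\cap B(y,r)$ contains a ball of radius $\gtrsim_M r$.
\item[(L3)] If $y\in\partial D$, then $B(y,r)\setminus D$ contains such a ball too, and $\hd(\partial D\cap B(y,r))\gtrsim_{n,M}r^d$.
\end{itemize}

An \emph{$M$-Lipschitz cover} of $\Omega$ is a countable family of $M$-Lipschitz domains $D_j\subset\Omega$ with $|\Omega\setminus\bigcup D_j|=0$. It is a \emph{partition} if the $D_j$ are pairwise disjoint and $\Omega\subset\bigcup\overline{D_j}$. We set
\[
\LL_M(\Omega)=\inf\Big\{\sum_j\hd(\partial D_j)\ :\ \{D_j\}\text{ is an $M$-Lipschitz partition of }\Omega\Big\}.
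\]

\subsection{Whitney cubes}
We use the Whitney decomposition of $\Omega$ from \cite[Chapter VI]{St}. Its members $W$ are closed dyadic cubes with disjoint interiors, and
\[
\diam W\le\dist(W,\partial\Omega)\le4\diam W.
\]
The side lengths of touching cubes differ by a factor of at most $4$. Since $\Omega$ is bounded, only finitely many Whitney cubes exceed any given size.

\subsection{Sets of finite perimeter}
We write $\partial^*V$ for the reduced boundary and $\Per(V;Q)=\hd(\partial^*V\cap Q)$. We use the basic theory in \cite[Chapter 3]{AFP} and the following three standard facts.
\begin{itemize}
\item[(F1)] If $V$ has finite perimeter in a cube, then on almost every line parallel to a given axis it agrees a.e.\ with a finite union of intervals whose endpoints inside the cube lie in $\partial^*V$ \cite[Section 3.11]{AFP}.
\item[(F2)] If $g\in BV(\R^d)$ and $\lambda>0$, then $g$ agrees with a $C_d\lambda$-Lipschitz function outside a set of measure at most $C_d|Dg|(\R^d)/\lambda$ \cite[Section 6.6]{EG}.
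\item[(F3)] If $E$ is Borel and $\hd(E)<\infty$, then $\limsup_{r\to0}r^{-d}\hd(E\cap B(x,r))\lesssim_n1$ for $\hd$-a.e.\ $x\in E$, and $\int_{\R^d}\#\big(E\cap(\{z\}\times\R)\big)\,dz\lesssim_n\hd(E)$ \cite[Theorems 6.2 and 7.7]{M}.
\end{itemize}

\subsection{Constants}
\begin{enumerate}
\item $c$ is the enclosure constant (Definition \ref{d:wall}).
\item $H$ is the asphericity constant (Definition \ref{d:asph}).
\item $L$ is the slope of our graphs. It is an integer depending only on $n$ (Lemma \ref{l:graph}).
\item $M$ is the Lipschitz constant of the partition. It depends only on $n$ and $L$, hence only on $n$.
\item $A_0$ and $\Lambda$ compare a Whitney cube with its graph. They depend on $n$ and $c$ (Sections \ref{s:graphs} and \ref{s:colour}).
\end{enumerate}

\section{Precise statements}\label{s:statements}

\subsection{What goes wrong in higher dimensions}\label{ss:example}
For $n\ge3$ it is not enough that $\Omega$ be a topological ball. Divide the bottom face of $(0,1)^n$ into $N^d$ equal cubes. Above the centre of each, remove a thin closed column of height $1/2$. The resulting domain $\Omega_N$ is a polyhedral ball, and $\hd(\partial\Omega_N)\lesssim_n1$ if the columns are thin enough.

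Every ball in $\Omega_N\cap\{x_n<1/2\}$ has radius $\lesssim_n1/N$. By (L2), for large $N$, an $M$-Lipschitz subdomain $D$ meeting $\{x_n<1/4\}$ has diameter $\lesssim_{n,M}1/N$. Hence $\hd(\partial D)\gtrsim_{n,M}N|D|$. Summing over a partition gives $\LL_M(\Omega_N)\gtrsim_{n,M}N$. The topological hypothesis must therefore be quantitative.

\subsection{Walls and enclosures}
\begin{definition}\label{d:wall}
Let $0<c<1/2$. A set $E\subset\R^n$ has a \emph{$c$-wall} in an open cube $Q$ if there is an open set $U\subset Q$ with
\[
Q\cap\partial U\subset E\qquad\text{and}\qquad c|Q|\le|U|\le(1-c)|Q|.
\]
A Borel set $E$ is a \emph{$c$-enclosure} of $\Omega$ if, for every $x\in\Omega$, it has a $c$-wall in some cube $Q\subset B(x,\delta(x)/c)$ with $\ell(Q)\ge c\,\delta(x)$.
\end{definition}

This plays the part of the topological stability of \cite{V}. As there, the cube may be chosen anywhere near $x$, which accommodates the edge of a slit. Unlike there, nothing is required at locations and scales where $\Omega$ has no Whitney cube. In particular $E$ need not be lower content regular.

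\subsection{Statement of the main result}
\begin{theorem}\label{t:main}
There is $M=M(n)$ such that the following holds for every bounded open set $\Omega\subset\R^n$.
\begin{enumerate}
\item[(a)] If $E$ is a $c$-enclosure of $\Omega$, then $\LL_M(\Omega)\lesssim_{n,c}\hd(E)$.
\item[(b)] If $\{D_j\}$ is an $M'$-Lipschitz cover of $\Omega$, then $\bigcup_j\partial D_j$ is a $c(n,M')$-enclosure of $\Omega$.
\end{enumerate}
Consequently there is $c_0=c_0(n)$ such that
\[
\LL_M(\Omega)\approx_n\inf\{\hd(E):E\text{ is a $c_0$-enclosure of }\Omega\}.
\]
\end{theorem}

From now on $M$ denotes this constant, except in Proposition \ref{p:partition}, where it is constructed.

\subsection{A topological theorem}
\begin{definition}\label{d:asph}
Let $H\ge1$. The set $\Omega$ is \emph{$H$-aspherical} if, for $1\le k\le n-1$, every continuous $g:S^k\to\Omega$ has a continuous extension $\wt g:\overline B^{k+1}\to\Omega$ with $\diam\wt g(\overline B^{k+1})\le H\diam g(S^k)$.
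\end{definition}

No condition is imposed for $k=0$, so nearby points of $\Omega$ need not be joined by a short path.

\begin{theorem}\label{t:top}
If $\Omega$ is $H$-aspherical, then $\LL_M(\Omega)\lesssim_{n,H}\hd(\partial\Omega)$. In particular, if $\Omega$ is the image of the unit ball under a $K$-quasiconformal homeomorphism, then $\LL_M(\Omega)\lesssim_{n,K}\hd(\partial\Omega)$.
\end{theorem}

The homeomorphism is not assumed to extend beyond the open ball.

\section{Applications}\label{s:applications}

\subsection{Covers and partitions}
Parts (a) and (b) of Theorem \ref{t:main} combine to give the following.

\begin{corollary}\label{c:cover}
If $\{D_j\}$ is an $M'$-Lipschitz cover of $\Omega$, then $\LL_M(\Omega)\lesssim_{n,M'}\sum_j\hd(\partial D_j)$.
\end{corollary}

\subsection{Flat boundaries}
Put $\Sigma=\partial\Omega$. For $y\in\Sigma$, we say that $\Sigma$ is \emph{$\epsilon$-flat} in $B(y,r)$ if there is a hyperplane $P$ such that $\Sigma\cap B(y,r)$ lies within $\epsilon r$ of $P$, and $P\cap B(y,r)$ lies within $\epsilon r$ of $\Sigma$.

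\begin{theorem}\label{t:flat}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $A\ge1$, and let $\cN$ be a countable family of open balls centred on $\Sigma$. Suppose that every ball $B(y,r)$ with $y\in\Sigma$ and $r\le\diam\Omega$, in which $\Sigma$ is not $\epsilon$-flat, lies in a member of $\cN$ of radius at most $Ar$. Then
\[
\LL_M(\Omega)\lesssim_{n,A}\hd(\Sigma)+\sum_{B\in\cN}r(B)^d.
\]
\end{theorem}

For the next statement we use the Christ--David cubes $Q$ of $\Sigma$, as in \cite{AS,V}. They have sizes $\ell(Q)\in5\lambda^{\Z}$, where $\lambda$ is a small fixed number. Each lies in a ball $B_Q$ of radius $\ell(Q)$ centred on $\Sigma$. Sums run over the cubes with $\ell(Q)\le\lambda^{-1}\diam\Omega$. For a ball $B$ of radius $r$, put
\[
\beta(B)^2=\inf_P\ r^{-d}\int_0^1\hd_\infty\big(\{y\in\Sigma\cap B:\dist(y,P)>tr\}\big)\,t\,dt,
\]
the infimum being over hyperplanes.

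\begin{corollary}\label{c:flat}\
\begin{enumerate}
\item[(i)] If $\Sigma$ is uniformly rectifiable, then $\LL_M(\Omega)\lesssim\hd(\Sigma)$, with a constant depending on $n$ and the uniform rectifiability constants.
\item[(ii)] If $\Sigma$ is $\epsilon(n)$-flat in all balls centred on it of radius at most $r_0$, then $\LL_M(\Omega)\lesssim\hd(\Sigma)+(\diam\Omega)^d$, with a constant depending on $n$ and $\diam(\Omega)/r_0$.
\item[(iii)] If $\hd_\infty(\Sigma\cap B(y,r))\ge c_1r^d$ for $y\in\Sigma$ and $r<\diam\Omega$, then, for a sufficiently large fixed $a$,
\[
\LL_M(\Omega)\lesssim_{n,c_1,a}(\diam\Omega)^d+\sum_Q\beta(aB_Q)^2\ell(Q)^d.
\]
\end{enumerate}
\end{corollary}

\section{Some remarks on the topological condition}\label{s:top}

We first check the examples named in the introduction. A convex domain is $1$-aspherical. A simply connected plane domain is $4$-aspherical: a loop of diameter $r>0$ lies in a disc of radius $2r$, and the components of the intersection of this disc with the domain are simply connected. The next lemma is the diameter form of the Gehring--Hayman inequality; compare \cite{HN}. We include the short proof.

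\begin{lemma}\label{l:qc}
If $f:B^n\to\Omega$ is a $K$-quasiconformal homeomorphism, then $\Omega$ is $H(n,K)$-aspherical.
\end{lemma}

\begin{proof}
Let $X\subset B^n$ be a continuum and $r=\diam f(X)$. Let $w$ lie on the hyperbolic geodesic between $a,b\in X$. We claim that $R:=|f(w)-f(a)|\lesssim_{n,K}r$. We may assume $R>2r$ and, after a M\"obius transformation, $w=0$. Then $|a|\le|a-b|\le\diam X$.

Follow the ray from $f(0)$ pointing away from $f(a)$. It leaves $\Omega$, so an initial segment has a preimage $Y\ni0$ of diameter at least $1/2$. The continua $X$ and $Y$ are disjoint, and $\dist(X,Y)\le|a|\le2\min(\diam X,\diam Y)$. By the Loewner property of the ball \cite[Chapters 8 and 9]{He}, the curves joining them in $B^n$ have $n$-modulus $\gtrsim_n1$. Their images cross the ring $B(f(a),R)\setminus\overline B(f(a),r)$. Hence $1\lesssim_nK(\log(R/r))^{1-n}$, which proves the claim.

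Given $g:S^k\to\Omega$ with $k\ge1$, take $X=f^{-1}(g(S^k))$. Contract $f^{-1}\circ g$ to a point of $X$ along hyperbolic geodesics, and apply $f$.
\end{proof}

\begin{proposition}\label{p:asph}
If $\Omega$ is $H$-aspherical, then $\partial\Omega$ is a $c(n,H)$-enclosure of $\Omega$.
\end{proposition}

\begin{proof}
Fix $x\in\Omega$, write $\delta=\delta(x)$, and choose $p\in\partial\Omega$ with $|p-x|=\delta$. Subdivide $Q_*=x+[-2\delta,2\delta]^n$ into a grid of mesh $s=2\delta/N$, where $N=N(n,H)$ is a large integer. For a vertex $v$, let $Q_v$ be the open cube of side $4s$ centred at $v$. It suffices to find a $\frac1{10}$-wall of $\partial\Omega$ in some $Q_v$. Suppose there is none. Then no union of components of $Q_v\cap\Omega$ fills between $1/10$ and $9/10$ of $Q_v$.

Call $v$ \emph{full} if some component $U_v$ of $Q_v\cap\Omega$ fills more than $9/10$ of $Q_v$. The vertex $x$ is full, since $Q_x\subset\Omega$. Let $v$ be full and let $v'$ be joined to it by an edge. The cubes $Q_v$ and $Q_{v'}$ share $3/4$ of their volume, so $\Omega$ fills more than half of $Q_{v'}$. If each component of $Q_{v'}\cap\Omega$ filled less than $1/10$, a finite union of them would fill between $1/10$ and $2/10$. So some component fills at least $1/10$, and therefore more than $9/10$. Thus all vertices are full. Comparing volumes also shows that $U_v\cap U_{v'}\ne\emptyset$ for adjacent vertices.

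We now define a continuous map $F:Q_*\to\Omega$. Choose $F(v)\in U_v$, and map the edge $[v,v']$ to a path in $U_v\cup U_{v'}$. Extend $F$ over the faces of dimensions $2,\dots,n$ in turn, using asphericity. Each step multiplies the bound on the diameters of the images by at most $2nH$. Hence $|F(y)-y|\le C(n,H)s<\delta$ on $Q_*$, if $N$ is large.

The map $y\mapsto p+y-F(y)$ sends $Q_*$ into itself, so it has a fixed point. This gives $p\in F(Q_*)\subset\Omega$, a contradiction.
\end{proof}

\begin{remark}
The boundary is also an enclosure when $|B(p,r)\setminus\Omega|\gtrsim r^n$ for $p\in\partial\Omega$ and $r\le\diam\Omega$. With $x$ and $p$ as above, take $U=\Omega\cap Q$, where $Q$ has centre $p$ and side $4\delta(x)$. So Theorem \ref{t:main} applies to all domains with exterior corkscrews.
\end{remark}

\section{Remarks on literature}\label{s:lit}

\subsection{Decompositions}
The closest results are those of Jones \cite{J} and Krandel \cite{K} described above. Friedrich \cite{F} decomposed simply connected plane domains into John domains with controlled boundary length. Sawtooth subdomains built from a corona decomposition are a standard tool for uniformly rectifiable boundaries; see Hofmann, Martell and Mayboroda \cite{HMM} and Mourgoglou and Tolsa \cite{MT}. The domains in Section \ref{s:partition} are of this type.

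\subsection{Topology and rectifiability}
That a separating set of bounded area contains a big piece of a Lipschitz graph goes back to David and Jerison \cite{DJ} and to Jones, Katz and Vargas \cite{JKV}. Lemma \ref{l:graph} is a weaker and more elementary substitute. The stopping time of Section \ref{s:stop} is a variant of that of Azzam and Villa \cite{AV}. We took from Villa \cite{V}, who builds on David \cite{D}, the strategy of combining it with a topological condition. Counting along lines to sum over scales is reminiscent of Cheeger, Kleiner and Naor \cite{CKN}.

The word `wall' comes from Heinonen's conjecture on the size of the boundary of a quasiconformal ball, proved by V\"ais\"al\"a \cite{Va}. Proposition \ref{p:asph} is a separation statement in the same spirit, and its extension over skeleta is classical.

\section{First reductions and a Frostman stopping time}\label{s:stop}

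We begin the proof of Theorem \ref{t:main}(a). Let $E$ be a $c$-enclosure of $\Omega$. We may assume that $\mu=\hd|_E$ is finite. In this section dyadic cubes are half-open. For a family $\cS$ of dyadic cubes and a dyadic cube $T$, let $\cS(T)$ consist of the maximal members of $\cS$ strictly contained in $T$.

\begin{lemma}\label{l:frostman}
There is a family $\cS$ of dyadic cubes with $\sum_{S\in\cS}\ell(S)^d\lesssim_n\hd(E)$ such that, for every dyadic cube $T$,
\begin{equation}\label{e:frostman}
\mu\Big(T\setminus\bigcup\cS(T)\Big)+\sum_{S\in\cS(T)}\ell(S)^d\lesssim_n\ell(T)^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=\theta(n)\ge2$ be large, and fix $m\in\mathbb N$. We define weights and a family $\cS_m$, working upwards from the cubes of side $2^{-m}$. For those cubes put $w(T)=\mu(T)$. Once $w(T)$ is defined, put $T$ in $\cS_m$ if $w(T)>\theta\ell(T)^d$. Set $w^*(T)=\ell(T)^d$ in that case, and $w^*(T)=w(T)$ otherwise. For a larger cube, $w$ is the sum of $w^*$ over its children.

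Induction on the size gives
\begin{gather*}
w(T)=\mu\Big(T\setminus\bigcup\cS_m(T)\Big)+\sum_{S\in\cS_m(T)}\ell(S)^d,\\
w^*(T)+(\theta-1)\sum_{S\in\cS_m,\ S\subset T}\ell(S)^d\le\mu(T).
\end{gather*}
In particular $\sum_{\cS_m}\ell(S)^d\le\hd(E)$, and $\mu(S)\ge\theta\ell(S)^d$ for $S\in\cS_m$. Since $w^*(T)\le\theta\ell(T)^d$ always, we also have $w(T)\le2\theta\ell(T)^d$ when $\ell(T)>2^{-m}$.

Pass to a subsequence along which each dyadic cube is eventually in $\cS_m$ or eventually outside it. Let $\cS$ be the cubes of the first kind. Each $S\in\cS(T)$ eventually belongs to $\cS_m(T)$. Fatou's lemma therefore bounds both $\sum_\cS\ell(S)^d$ and the sum in \eqref{e:frostman}.

Let $X_k$ be the union of the dyadic cubes $S$ with $\ell(S)<2^{-k}$ and $\mu(S)\ge\theta\ell(S)^d$. These sets decrease. By (F3), $\mu(X_k)\to0$ if $\theta$ is large enough. For fixed $T$ and $k$, and large $m$ in the subsequence,
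\[
T\setminus\bigcup\cS(T)\subset\Big(T\setminus\bigcup\cS_m(T)\Big)\cup X_k.
\]
So the first term of \eqref{e:frostman} is at most $2\theta\ell(T)^d+\mu(X_k)$. Let $k\to\infty$.
\end{proof}

Define
\begin{equation}\label{e:Etilde}
\wt E=E\cup\bigcup_{S\in\cS}\partial S,\qquad\text{so that}\qquad\hd(\wt E)\lesssim_n\hd(E).
\end{equation}
We now replace each wall of $E$ by a piece of $\wt E$ with constants depending only on $n$.

\begin{lemma}\label{l:light}
Suppose that $E$ has a $c$-wall in $Q$. Then there are an open cube $Q'\subset6Q$ with $\ell(Q')\gtrsim_{n,c}\ell(Q)$ and a set $V$ such that
\[
|V\cap Q'|=\tfrac12|Q'|,\qquad\Per(V;Q')\lesssim_n\ell(Q')^d,\qquad\hd(Q'\cap\partial^*V\setminus\wt E)=0.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$, and let $\rho=1/N$ for a large integer $N=N(n,c)$. At most $2^n$ dyadic cubes $T$ with side in $[\ell,2\ell)$ meet $Q$. Let $\cY$ be the union of their families $\cS(T)$.

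If some $S\in\cY$ has $\ell(S)\ge\rho\ell$, take $V=S$, and let $Q'$ be the cube of side $\ell(S)$ centred at the centre of a face of $S$.

Otherwise all members of $\cY$ have side less than $\rho\ell$. By \eqref{e:frostman}, their union $Y$ has $|Y|\lesssim_n\rho\ell^n$. Let $U$ be the open set defining the wall. It has finite perimeter in $Q$, because $Q\cap\partial U\subset E$. Put $V=U\setminus Y$. Up to an $\hd$-null set,
\begin{equation}\label{e:bdryV}
Q\cap\partial^*V\subset(E\setminus Y)\cup\bigcup_{S\in\cY}\partial S.
\end{equation}
Hence $\Per(V;Q)\lesssim_n\ell^d$. For small $\rho$, both $V$ and $Q\setminus V$ have volume at least $c|Q|/2$.

Divide $Q$ into $N^n$ equal cubes $R$. The relative isoperimetric inequality gives
\[
\sum_R\min(|R\cap V|,|R\setminus V|)\lesssim_n\rho\ell\Per(V;Q)\lesssim_n\rho|Q|.
\]
For small $\rho$ it follows that $V$ fills more than half of one cube $R$ and less than half of another. Sliding the first onto the second, we find a cube $Q'\subset Q$ of side $\rho\ell$ of which $V$ fills exactly half.

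Cover $Q'$ by at most $2^n$ dyadic cubes $T'$ which meet it and have side in $[\rho\ell,2\rho\ell)$. These are larger than all members of $\cY$, so $\cS(T')=\{S\in\cY:S\subset T'\}$. The perimeter bound in $Q'$ follows from \eqref{e:bdryV} and from \eqref{e:frostman} applied to the cubes $T'$.
\end{proof}

\section{A Lipschitz graph at every wall}\label{s:graphs}

\subsubsection*{Where we stand}
We have enlarged $E$ to a set $\wt E$ of comparable area. Near each Whitney cube, $\wt E$ contains a surface of bounded area that bisects a cube. We now attach a graph to each of these surfaces.

From here on, Lipschitz constants of functions on $\R^d$ refer to the norm $|z|_\infty$.

\begin{lemma}\label{l:graph}
There is an integer $L=L(n)\ge1$ with the following property. Let $Q'$ and $V$ be as in Lemma \ref{l:light}. After permuting the coordinates, write $Q'=I\times J\subset\R^d\times\R$. Then, for a suitable permutation, there are an $L$-Lipschitz function $\varphi:\R^d\to\overline J$ and a measurable set $F\subset I$ with $|F|\gtrsim_n\ell(Q')^d$ such that, for each $z\in F$,
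\[
a\le\varphi(z)\le b\quad\text{for some }(z,a),(z,b)\in\wt E\cap Q'.
\]
The case $a=b$ is allowed.
\end{lemma}

\begin{proof}
By scaling, let $Q'=(0,1)^n$. Let $g_k$ be the average of $\mathbf 1_V$ along the segments of $Q'$ parallel to the $k$-th axis. Variance is subadditive on product spaces, so $\frac14\le\sum_k\int g_k(1-g_k)$. Permute the coordinates so that $g=g_n$ has $\int g(1-g)\ge\frac1{4n}$. Since $g(1-g)\le\frac14$, the set
\[
F_0=\{z\in I:\min(g(z),1-g(z))\ge\tfrac1{8n}\}
\]
has measure at least $\frac1{2n}$.

By (F1), for almost every $z\in F_0$ the slice of $V$ is a finite union of intervals whose endpoints in $(0,1)$ give points of $\wt E$. There is at least one such endpoint. Let $a\le b$ be the first and the last. There are three cases.
\begin{itemize}
\item If the slice contains $(0,a)$ and misses $(b,1)$, then $a\le g(z)\le b$.
\item If it misses $(0,a)$ and contains $(b,1)$, then $a\le1-g(z)\le b$.
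\item Otherwise $b-a\ge\frac1{8n}$, so $[a,b]$ contains one of the numbers $\frac j{8n}$, $0\le j\le8n$.
\end{itemize}
Thus one of $8n+3$ functions, namely $g$, $1-g$ and these constants, takes its value in $[a,b]$ on a subset of $F_0$ of measure $\gtrsim_n1$.

This function, extended by zero, has total variation $\lesssim_n1+\Per(V;Q')\lesssim_n1$. By (F2), it agrees on half of that subset with an $L(n)$-Lipschitz function. Truncate the latter to $[0,1]$.
\end{proof}

For each Whitney cube $W$, apply Definition \ref{d:wall} at its centre, followed by Lemmas \ref{l:light} and \ref{l:graph}. This gives a cube $Q_W$, a coordinate direction, a function $\varphi_W$ and a set $F_W$. Let $\Gamma_W$ be the part of the graph of $\varphi_W$ over the base of $Q_W$. For some $A_0=A_0(n,c)\ge2$,
\begin{equation}\label{e:patch}
\Gamma_W\subset\overline{Q_W}\subset A_0W,\qquad|F_W|\gtrsim_{n,c}\ell(W)^d.
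\end{equation}

Enumerate the Whitney cubes in order of nonincreasing size. We \emph{keep} $W$ if $2A_0W$ misses $\Gamma_{W'}$ for every previously kept $W'$. Two properties are immediate.
\begin{itemize}
\item[(P1)] For every $W$ there is a kept cube $p(W)$, with $\ell(p(W))\ge\ell(W)$, such that $\Gamma_{p(W)}$ meets $2A_0W$.
\item[(P2)] If $W'$ and $W''$ are kept and $W''$ comes later, then $\dist(\Gamma_{W'},\Gamma_{W''})\ge\ell(W'')$.
\end{itemize}

\begin{lemma}\label{l:count}
We have $\sum_{W\text{ kept}}\ell(W)^d\lesssim_{n,c}\hd(E)$.
\end{lemma}

\begin{proof}
It suffices to consider the kept cubes with a fixed direction, which we take to be vertical. For almost every $z$, the set $X_z=\wt E\cap(\{z\}\times\R)$ is finite. Its convex hull is divided into at most $2\#X_z$ \emph{pieces}: the points of $X_z$ and the open gaps between consecutive points.

Suppose that $W$ is kept and $z\in F_W$. By Lemma \ref{l:graph}, the point $(z,\varphi_W(z))\in\Gamma_W$ lies in a piece, and that whole piece is contained in $Q_W\subset A_0W$. The piece therefore misses $\Gamma_{W'}$ for every earlier kept $W'$. So different kept cubes use different pieces, and
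\[
\#\{W\text{ kept}:z\in F_W\}\le2\#X_z.
\]
Integrate in $z$, and use \eqref{e:patch}, (F3) and \eqref{e:Etilde}.
\end{proof}

\section{A colouring of the Whitney cubes}\label{s:colour}

\subsubsection*{Where we stand}
We have a separated family of Lipschitz graphs of controlled total area, and every Whitney cube is close to one of them. We record this information in a form that no longer mentions $E$.

\begin{definition}\label{d:colour}
An \emph{$(L,\Lambda)$-colouring} assigns a colour to some of the Whitney cubes. Each colour comes with coordinates $x=(z,t)\in\R^d\times\R$, obtained from the standard ones by a permutation and changes of sign, and with an $L$-Lipschitz function $\varphi:\R^d\to\R$. We require the \emph{height} $\eta(z,t)=t-\varphi(z)$ to satisfy
\begin{equation}\label{e:height}
\Lambda^{-1}\ell(W)\le\eta\le\Lambda\ell(W)\quad\text{on every cube $W$ of that colour.}
\end{equation}
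A Whitney cube is \emph{singular} if it is uncoloured, or if it touches a cube which does not have its colour.
\end{definition}

\begin{proposition}\label{p:colour}
There is an $(L(n),\Lambda(n,c))$-colouring with
\[
\sum_{W\text{ singular}}\ell(W)^d\lesssim_{n,c}\hd(E).
\]
\end{proposition}

\begin{proof}
Constants depend on $n$ and $c$. Given $W$, use the coordinates of $p(W)$ and consider $t-\varphi_{p(W)}(z)$. By (P1), its absolute value is at most $2A_0(1+L)\ell(W)$ on $W$. If its absolute value is at least $\ell(W)/2$ throughout $W$, then it has a constant sign there, and we give $W$ the colour $(p(W),\text{sign})$. For the negative sign we replace $t$ and $\varphi$ by their negatives. All other cubes are left uncoloured.

Consider the uncoloured cubes $W$ with a given $p(W)=W'$. For each of them, the entire graph of $\varphi_{W'}$ has a point $y$ within $\ell(W)/2$ of $W$. The graph has area $\gtrsim\ell(W)^d$ in $B(y,\ell(W)/4)$. These balls have bounded overlap, since $\delta\approx\ell(W)$ on them, and they all lie in a fixed dilate of $W'$. So these cubes contribute $\lesssim\ell(W')^d$. The cubes touching them contribute a comparable amount.

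It remains to count pairs of touching coloured cubes $W_1,W_2$ with different colours. They share a point, so we must have $p(W_1)\ne p(W_2)$. Let $W''$ be the later of these two kept cubes. Both $\Gamma_{p(W_1)}$ and $\Gamma_{p(W_2)}$ come within $C\ell(W_1)$ of $W_1$, so (P2) gives $\ell(W'')\lesssim\ell(W_1)$. By (P1), $\ell(W'')\ge\ell(W_1)/4$. Thus $W_1$ is comparable in size to $W''$ and lies within $C\ell(W'')$ of it. Each $W''$ accounts for boundedly many such pairs.

Lemma \ref{l:count} completes the proof.
\end{proof}

\section{From a colouring to a partition}\label{s:partition}

\begin{proposition}\label{p:partition}
Let $L\ge1$ be an integer and let $\Lambda\ge1$. There is $M=M(n,L)$ such that, for every $(L,\Lambda)$-colouring,
\[
\LL_M(\Omega)\lesssim_{n,L,\Lambda}\sum_{W\text{ singular}}\ell(W)^d.
\]
\end{proposition}

Implicit constants in this section depend on $n$, $L$ and $\Lambda$. Until the last subsection we fix a colour and work in its coordinates. Let $G$ be the interior of the union of the cubes of this colour. A Whitney cube meets $G$ if and only if it has this colour. We shall use the following observation several times:
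\begin{equation}\label{e:exit}
\begin{gathered}
\text{if $y\in\partial G$ and $\eta(y)>0$, then $y$ lies in a singular cube of this colour,}\\
\text{and also in a Whitney cube not of this colour.}
\end{gathered}
\end{equation}
Indeed, by \eqref{e:height} only finitely many cubes of this colour meet a small neighbourhood of $y$. So $y$ lies in one of them, and in particular $y\in\Omega$. The Whitney cubes containing $y$ cover a neighbourhood of $y$. Since $y\notin G$, they cannot all have this colour.

\subsection{Sawtooth domains}
Let $\K=\{(z,t):t\ge2L|z|_\infty\}$. Then
\begin{equation}\label{e:cone}
\eta(x+v)\ge\eta(x)+t/2\qquad\text{for }v=(z,t)\in\K.
\end{equation}
For a closed dyadic cube $I\subset\R^d$ with centre $z_I$ and side $\ell_I$, let $h_I$ be the least integer multiple of $\ell_I$ that is at least $\varphi(z_I)+100L\ell_I$. Define the \emph{column} and the \emph{cap} of $I$ by
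\[
Z_I=\Int(I)\times(-\infty,h_I),\qquad C_I=I\times[h_I-75L\ell_I,\,h_I].
\]
The Lipschitz bound on $\varphi$ gives
\begin{equation}\label{e:cap}
\eta\ge24L\ell_I\ \text{ on }C_I,\qquad\eta\le102L\ell_I\ \text{ on }\overline{Z_I}.
\end{equation}
If $I'$ is a child of $I$, then $49L\ell_I\le h_I-h_{I'}\le52L\ell_I$. Hence $Z_{I'}\subset Z_I$, and $C_{I'}$ meets $C_I$. Along a decreasing chain of cubes containing $z$, the numbers $h_I$ decrease from $+\infty$ to $\varphi(z)$. It follows that the caps cover $\{\eta>0\}$.

Call $I$ \emph{clear} if $C_I\subset G$. For such $I$, define
\[
D_I=\{x\in Z_I:(x+\K)\cap\overline{Z_I}\subset G\}.
\]
The set $(x+\K)\cap\overline{Z_I}$ is compact and $G$ is open, so $D_I$ is open. Moreover $\Int C_I\subset D_I\subset G$, and
\begin{equation}\label{e:up}
(x+\K)\cap Z_I\subset D_I\qquad\text{for }x\in D_I.
\end{equation}

\begin{lemma}\label{l:star}
The set $D_I$ is an $M(n,L)$-Lipschitz domain, and $\diam D_I\approx_{n,L}\ell_I$.
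\end{lemma}

\begin{proof}
On $D_I$ we have $0<\eta\le102L\ell_I$, which gives the diameter bound. Let $B$ be the ball of radius $\ell_I/4$ centred at $(z_I,h_I-\ell_I/2)$. Take $x\in D_I$ and $b\in B$. If $x\in\Int C_I$, the segment $[x,b]$ lies in $\Int C_I$. Otherwise $x$ is at least $74L\ell_I$ lower than $b$. Then $b-x\in\K$, and \eqref{e:up} applies.
\end{proof}

\subsection{Cells}
Fix a power of two $\kappa\le\min\big((4\Lambda^2)^{-1},(102L\Lambda)^{-1}\big)$. For a Whitney cube $W$, put $\sigma=\kappa\ell(W)$ and cut $\Int W$ along all the hyperplanes
\begin{equation}\label{e:planes}
x_k=j\sigma,\qquad x_k\pm2Lx_m=j\sigma\qquad(j\in\Z,\ k\ne m).
\end{equation}
Call the resulting open convex sets the \emph{cells} of $W$. The family \eqref{e:planes} is invariant under permutations and sign changes of the coordinates, so it does not depend on the colour. It is also invariant under translation by $\sigma\Z^n$. Hence, up to similarity, the cells have finitely many shapes, which depend only on $n$ and $L$. They are therefore $M(n,L)$-Lipschitz, after enlarging $M$. The cells of $W$ have total boundary area $\lesssim\ell(W)^d$.

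\begin{lemma}\label{l:cells}
Every cell is contained in $D_I$ or disjoint from it.
\end{lemma}

\begin{proof}
Let $W$ meet $D_I$. Then $W$ has our colour, and $\ell_I\ge\sigma$ by \eqref{e:height} and \eqref{e:cap}. So the faces of $Z_I$ lie on hyperplanes \eqref{e:planes}.

Let $x\in\Int W\cap Z_I$, so that $x\in G$. We claim that $x\notin D_I$ if and only if $(x+\K)\cap\overline{Z_I}$ meets a Whitney cube $W''$, not of our colour, with $\ell(W'')\ge\sigma$. Such a cube misses $G$, which gives one direction. Conversely, if $x\notin D_I$, then the convex set $(x+\K)\cap\overline{Z_I}$ contains a point $y\in\partial G$. By \eqref{e:cone}, $\eta(y)\ge\eta(x)\ge\ell(W)/\Lambda$. By \eqref{e:exit}, $y$ lies in a cube of our colour, whose side is then at least $\ell(W)/\Lambda^2$, and in a cube $W''$ not of our colour. These two cubes touch, so $\ell(W'')\ge\sigma$. This proves the claim.

Within $\Int W\cap Z_I$, the complement of $D_I$ is thus a union of sets $R-\K$, where $R=W''\cap\overline{Z_I}$. Each $R$ is a possibly degenerate box $\prod_{k\le d}[a_k,b_k]\times[a,b]$ with vertices in $\sigma\Z^n$, and
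\[
R-\K=\{t\le b\}\cap\bigcap_{k\le d}\{t+2Lz_k\le b+2Lb_k\}\cap\bigcap_{k\le d}\{t-2Lz_k\le b-2La_k\}.
\]
All these half-spaces are bounded by hyperplanes \eqref{e:planes}. So each cell of $W$ lies in $R-\K$ or misses it, and the lemma follows.
\end{proof}

\subsection{Selection and packing}
Since $G$ is bounded, only finitely many clear cubes exceed any given size. Go through the clear cubes in order of nonincreasing size. \emph{Select} $I$ if $Z_I$ misses $D_J$ for every previously selected $J$. The selected domains are then pairwise disjoint. Columns over cubes with disjoint interiors are disjoint, so
\begin{equation}\label{e:reject}
\text{if $I$ is clear, then $Z_I$ meets $D_J$ for some selected $J\supset I$,}
\end{equation}
where $J=I$ is possible.

\begin{lemma}\label{l:roots}
We have $\sum_{I\text{ selected}}\ell_I^d\lesssim\sum_W\ell(W)^d$, where $W$ runs over the singular cubes of our colour.
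\end{lemma}

\begin{proof}
Let $I$ be selected, and let $\widehat I$ be its parent.

\emph{Case 1: $\widehat I$ is not clear.} The connected set $C_{\widehat I}$ meets $C_I\subset G$ and is not contained in $G$. So it meets $\partial G$. By \eqref{e:exit} and \eqref{e:cap}, it meets a singular cube $W$ of our colour with $\ell(W)\approx\ell_I$. Each $W$ arises from boundedly many $I$ in this way.

\emph{Case 2: $\widehat I$ is clear.} By \eqref{e:reject} there is a selected $J\supset\widehat I$ with $Z_{\widehat I}\cap D_J\ne\emptyset$. As $I$ was selected later, $Z_I\cap D_J=\emptyset$. Assign $I$ to $J$. Because the columns are nested, $I$ is a maximal dyadic subcube of $J$ whose column misses $D_J$. The cubes assigned to a given $J$ therefore have disjoint interiors.

Let $x_I$ be the centre of $C_I$. It lies in $Z_J\setminus D_J$, so the compact set $\big((x_I+\K)\cap\overline{Z_J}\big)\setminus G$ is nonempty. Choose a point $y$ in it with the largest $t$-coordinate. Every point of $(y+\K)\cap Z_J$ other than $y$ belongs to $D_J$, since its cone lies in $x_I+\K$ and strictly above $y$. These points accumulate at $y$, because $y\notin C_J$. Hence $y\in\overline{D_J}\cap\partial G$.

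By \eqref{e:cone} and \eqref{e:cap}, $\eta(y)\gtrsim\ell_I+|y-x_I|$. By \eqref{e:exit}, $y$ lies in a singular cube $W$ of our colour, and $\ell(W)\approx\eta(y)$. So $I$ is contained in a fixed dilate of the projection of $W$ to $\R^d$. Using the disjointness, we obtain
\[
\sum_{I\text{ assigned to }J}\ell_I^d\lesssim\sum_{W:\ W\cap\overline{D_J}\ne\emptyset}\ell(W)^d,
\]
the sum being over singular cubes of our colour.

If such a cube $W$ meets $\overline{D_J}$, then $\ell_J\gtrsim\ell(W)$ by \eqref{e:cap}. By (L2), $D_J$ contains a ball of radius $\gtrsim\ell(W)$ inside $3W$. The selected domains are disjoint, so this happens for boundedly many $J$. Summing over $J$ finishes the proof.
\end{proof}

Call a cube of our colour \emph{residual} if it is not contained in any selected $D_J$.

\begin{lemma}\label{l:residual}
We have $\sum_{W\text{ residual}}\ell(W)^d\lesssim\sum_{W'}\ell(W')^d$, where $W'$ runs over the singular cubes of our colour.
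\end{lemma}

\begin{proof}
Let $W$ be residual. Its centre belongs to $G$ and to some cap $C_I$, and $\ell_I\approx\ell(W)$.

If $I$ is not clear, then $C_I$ meets $\partial G$. By \eqref{e:exit}, there is a singular cube of our colour, of size comparable to $\ell(W)$, within $C\ell(W)$ of $W$. Each singular cube arises from boundedly many $W$.

If $I$ is clear, then $Z_I$ meets $D_J$ for some selected $J\supset I$, by \eqref{e:reject}. Moving vertically upwards and using \eqref{e:up}, we see that $C_I$ meets $D_J$. The connected set $C_I\cup W$ is not contained in $D_J$, so it contains a point $y\in\partial D_J$. Here $\eta(y)\approx\ell(W)\lesssim\ell_J$. Take a ball $B_W$ centred at $y$, of radius a small fixed multiple of $\ell(W)$, on which $\eta\approx\ell(W)$. By (L3), $\hd(\partial D_J\cap B_W)\gtrsim\ell(W)^d$.

The balls $B_W$ have bounded overlap, since a point of $B_W$ determines the size and position of $W$ up to constants. So the cubes $W$ associated with $J$ contribute $\lesssim\hd(\partial D_J)\lesssim\ell_J^d$. Now apply Lemma \ref{l:roots}.
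\end{proof}

\subsection{The partition}
\begin{proof}[Proof of Proposition \ref{p:partition}]
Take the selected domains $D_I$ of all colours. They are pairwise disjoint, since the sets $G$ of different colours are disjoint. Add every cell which is not contained in one of them.

By Lemma \ref{l:cells}, the resulting domains are pairwise disjoint. They lie in $\Omega$, their closures cover $\Omega$, and they are all $M(n,L)$-Lipschitz. The added cells belong to residual or uncoloured cubes. By (L1), the total boundary area is at most a constant times
\[
\sum_{I\text{ selected}}\ell_I^d+\sum_{W\text{ residual}}\ell(W)^d+\sum_{W\text{ uncoloured}}\ell(W)^d.
\]
Sum Lemmas \ref{l:roots} and \ref{l:residual} over the colours, and recall that uncoloured cubes are singular.
\end{proof}

\section{End of the proofs of Theorems \ref{t:main} and \ref{t:top}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
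Part (a) follows from Propositions \ref{p:colour} and \ref{p:partition}. Since $L$ depends only on $n$, so does $M$.

For (b), put $E=\bigcup\partial D_j$ and fix $x\in\Omega$. Let $Q$ be the open cube of diameter $\delta(x)$ centred at $x$.

Suppose first that $|D_j\cap Q|\le|Q|/4$ for all $j$. These sets cover almost all of $Q$, so a finite union of them has volume between $|Q|/4$ and $|Q|/2$. Its boundary in $Q$ lies in $E$, which gives a wall.

Otherwise some $D_j$ has $|D_j\cap Q|>|Q|/4$, and so $\diam D_j\gtrsim_n\delta(x)$. Join a point of $D_j\cap Q$ by a segment to a point of $\partial\Omega$ nearest to $x$. The segment contains a point $y\in\partial D_j$, and $|y-x|\le\delta(x)$. By (L2) and (L3), $\partial D_j$ has a $c(n,M')$-wall in the cube of side $\delta(x)$ centred at $y$.

The last assertion follows from (a), and from (b) with $M'=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}]
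By Proposition \ref{p:asph}, we may apply Theorem \ref{t:main}(a) with $E=\partial\Omega$. Lemma \ref{l:qc} gives the statement about quasiconformal maps.
\end{proof}

\section{An application to flat boundaries}\label{s:flat}

A flat set may be full of small holes, and then it need not have walls. We show that the boundaries of the balls in $\cN$ close the holes.

\begin{proof}[Proof of Theorem \ref{t:flat}]
We may assume that $\sum_\cN r(B)^d<\infty$. By Theorem \ref{t:main}(a), it suffices to show that $E=\Sigma\cup\bigcup_{B\in\cN}\partial B$ is a $c(n,A)$-enclosure.

Fix $x\in\Omega$ and a nearest point $p\in\Sigma$. Put $R=\delta(x)/20$ and $a=R/\sqrt n$. Let $Q$ be the open cube of side $2a$ centred at $p$, so that $B(p,a)\subset Q\subset B(p,R)$. Let $\cN'$ consist of the balls in $\cN$ which meet $Q$ and have radius at most $20AR$. If one of them has radius at least $a/100$, its boundary provides the required wall. So assume that they are all smaller.

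Then $\Sigma$ is $\epsilon$-flat in $B(p,20R)$, with a hyperplane $P$, which we orient. Let $Q^\pm$ be the parts of $Q$ at distance greater than $a/4$ from $P$, on its two sides. If $\epsilon=\epsilon(n)$ is small, each of these convex sets contains a ball of radius $a/4$. They miss the closures of the balls in $\cN'$, and they are at distance at least $a/5$ from $\Sigma$.

The set $E'=\Sigma\cup\bigcup_{\cN'}\partial B$ is closed, since the balls are centred on $\Sigma$ and only finitely many exceed any given radius. Let $U$ be the component of $Q\setminus E'$ containing $Q^+$. If $U$ misses $Q^-$, it defines a wall and we are done.

Suppose instead that a path $\gamma:[0,1]\to Q\setminus E'$ joins $Q^+$ to $Q^-$. It never enters a ball of $\cN'$. Put $r(s)=\dist(\gamma(s),\Sigma)$ and
\[
X=\{(s,r):0\le s\le1,\ r(s)\le r\le R\}.
\]
For $(s,r)\in X$, let $y\in\Sigma$ be a point nearest to $\gamma(s)$. Then $\Sigma$ is $\epsilon$-flat in $B(y,20r)$, for otherwise $\gamma(s)$ would lie in a ball of $\cN'$. So there is a hyperplane $P(s,r)$ which approximates $\Sigma$ bilaterally in $B(\gamma(s),19r)$ with error $20\epsilon r$. We may take $P(s,R)=P$.

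If $|\gamma(s)-\gamma(s')|\le\min(r,r')$ and $1/2\le r/r'\le2$, then $P(s,r)$ and $P(s',r')$ are within $C\epsilon r$ of each other in $B(\gamma(s),3r)$. In particular they make an angle of at most $C\epsilon$. The orientations of these hyperplanes therefore form a two-sheeted covering of $X$. Since $X$ is contractible, we can orient them all so that nearby parameters have nearby normals, and so that $P(s,R)$ has the orientation of $P$.

Let $u(s,r)$ be the signed distance from $\gamma(s)$ to $P(s,r)$. For parameters as in the last paragraph,
\[
|u(s,r)-u(s',r')|\le|\gamma(s)-\gamma(s')|+C\epsilon r,\qquad|u(s,r)|\ge r(s)-20\epsilon r.
\]
For small $\epsilon(n)$, the sign of $u$ is thus locally constant along the lower edge $r=r(s)$ of $X$. It is also locally constant along the sides $s=0$ and $s=1$, where $r(s)\ge a/5$. These three edges join $(0,R)$ to $(1,R)$. But $u(0,R)>0>u(1,R)$, a contradiction.
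\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flat}]
For (ii), let $\cN$ be a single ball of radius $3\diam\Omega$ centred on $\Sigma$, and take $A=\max(1,3\diam(\Omega)/r_0)$.

For (i) and (iii), put $\epsilon'=\lambda\epsilon/2$. Let $\mathcal B$ be the family of Christ--David cubes $Q$ such that $\Sigma$ is not $\epsilon'$-flat in $2B_Q$. Given $B(y,r)$, choose $Q\ni y$ with $r\le\ell(Q)<r/\lambda$. Then $B(y,r)\subset2B_Q$, and $\Sigma$ is $\epsilon$-flat in $B(y,r)$ unless $Q\in\mathcal B$. So Theorem \ref{t:flat} applies with $\cN=\{2B_Q:Q\in\mathcal B\}$ and $A=2/\lambda$. It gives
\[
\LL_M(\Omega)\lesssim_n\hd(\Sigma)+\sum_{Q\in\mathcal B}\ell(Q)^d.
\]

If $\Sigma$ is uniformly rectifiable, the last sum is $\lesssim\hd(\Sigma)$. This is the bilateral weak geometric lemma of David and Semmes \cite[Theorem I.2.4]{DS}.

If $\Sigma$ is lower content regular, the theorem of Azzam and Schul \cite[Theorems I and II]{AS}, in the form given in \cite{AV}, states that for sufficiently small $\epsilon'$ and sufficiently large $a$,
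\[
\hd(\Sigma)+\sum_{Q\in\mathcal B}\ell(Q)^d\lesssim(\diam\Sigma)^d+\sum_Q\beta(aB_Q)^2\ell(Q)^d.
\]
Decreasing $\epsilon'$ only enlarges $\mathcal B$, so this proves (iii).
\end{proof}

\end{document}
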